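\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm, amsmath, amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Su}{\mathbb{S}}

\title{Edge-maximal graphs on orientable surfaces with one missing edge per handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-complete graphs that are edge-maximal on an orientable surface without triangulating it.

For each $g\ge 2$ we construct infinitely many such graphs on the surface $\Su_g$ of genus $g$ that are $2\lfloor \frac g2\rfloor$ edges short of a triangulation. This doubles the bound of Davies and Pfender.

We also answer two of their questions. Such graphs can have clique number 4, even while being $10\lfloor \frac{g}{14}\rfloor$ edges short, and their non-triangular faces can have any prescribed lengths.
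\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $\Su_g$ is the orientable surface of genus $g$. A graph is \emph{edge-maximal} on $\Su_g$ if it embeds in $\Su_g$, but no longer does so once any missing edge is added. A graph with $n\ge 3$ vertices and $3n-6+6g-k$ edges is \emph{$k$ edges short of a triangulation} of $\Su_g$. Following \cite{DP}, an edge-maximal graph is \emph{Euler impure} if it is not complete and $k>0$.

No graph is Euler impure on the sphere, but Harary, Kainen, Schwenk and White \cite{HKSW} showed that $K_8-E(C_5)$ is Euler impure on the torus. In 1974 Kainen \cite{Kainen} asked how large $k$ can be on a given surface. McDiarmid and Wood \cite{MW} gave the first upper bound, and Davies and Thomassen \cite{DT} improved it to $k\le 6g-1$ on $\Su_g$ for $g\ge1$. In the other direction, Davies and Pfender \cite{DP} constructed infinitely many Euler impure graphs on $\Su_g$ with $k=\lfloor \frac g2\rfloor$, for each $g\ge 2$. Our main result doubles this bound in every genus.

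\begin{theorem}\label{main}
For each $g\ge 2$ there are infinitely many Euler impure graphs on $\Su_g$ that are $2\lfloor \frac g2\rfloor$ edges short of a triangulation.
\end{theorem}

We conjecture that this is best possible for even $g$, but we do not prove a matching upper bound.

McDiarmid and Wood also asked whether a large embeddable graph that is not edge-maximal can always be completed to a triangulation. The negative answer in \cite[Theorem 1.5]{DP} improves by the same factor.

\begin{theorem}\label{super}
Let $g\ge 2$ and $n\ge 1$. There are infinitely many graphs embeddable in $\Su_g$ that are at least $n$ edges short of a triangulation, and all of whose embeddable supergraphs on the same vertex set are at least $2\lfloor \frac g2\rfloor$ edges short.
\end{theorem}

Every Euler impure graph contains $K_4$ by \cite[Lemma 2.2]{DP}, and Davies and Pfender asked whether there is one with clique number 4 \cite[Section 4, Problem 4]{DP}. There is, and for $g\ge 42$ their bound can be beaten even under this restriction.

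\begin{theorem}\label{clique}
For each $g\ge 14$ there are infinitely many Euler impure graphs on $\Su_g$ that have clique number $4$ and are $10\lfloor \frac{g}{14}\rfloor$ edges short of a triangulation.
\end{theorem}

They further asked whether an Euler impure graph can embed with a face of length at least 5, or with arbitrarily long faces \cite[Section 4, Problem 5]{DP}. We show that every list of lengths occurs.

\begin{theorem}\label{faces}
Let $k\ge1$, let $\ell_1,\dots,\ell_k\ge 4$, and let $g\ge \sum_i \ell_i(\ell_i-3)$. Then infinitely many Euler impure graphs on $\Su_g$ have an embedding in $\Su_g$ whose non-triangular faces are bounded by cycles of lengths $\ell_1,\dots,\ell_k$.
\end{theorem}

A face with $\ell$ distinct vertices induces $K_\ell$, which forces $(\ell-3)(\ell-4)\le 12g$. So the largest number of vertices on a face of an Euler impure graph on $\Su_g$ is $\Theta(\sqrt g)$.

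Two ideas in our proofs come from \cite{DP}: joining small blocks along cylinders, and using $K_8$ on the double torus as a block. Every such embedding of $K_8$ has two 4-faces \cite{Sun}, and in \cite{DP} one of them is spent on the join. We keep both. To do so we force the eight triangles of the M\"obius--Kantor configuration \cite{Coxeter} to be faces, and show that the 4-faces can then never reach them. The resulting embedding comes from the classical regular map of type $\{8,3\}$ on the double torus \cite{CM}.

The paper is organized as follows. Section 2 sets up the join. Section 3 proves Theorems \ref{main} and \ref{super}, and Sections 4 and 5 prove Theorems \ref{clique} and \ref{faces}. Section 5 does not depend on Sections 3 and 4. Section 6 lists some open problems.

\section{Joining edge-maximal graphs}

All surfaces are orientable, and $\gamma(G)$ is the genus of $G$. We use the following standard facts \cite{MT}. The rotation system of an embedding of a connected graph in $\Su_g$ defines a cellular embedding of genus at most $g$, with equality only if the given embedding is cellular. In particular, minimum genus embeddings of connected graphs are cellular. Genus is additive over blocks. Finally, if a graph has a cellular embedding in $\Su_g$, then it is $\sum_F(|F|-3)$ edges short of a triangulation, where $|F|$ is the length of the face $F$.

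We write paths as words $xyz$ and closed walks as $(xyz)$. A \emph{corner} of a face is a pair of consecutive edges on its boundary.

Call a connected graph $G$ \emph{saturated} if, in every minimum genus embedding, the vertices of each face form a clique. A saturated graph is edge-maximal on $\Su_{\gamma(G)}$, since in an embedding of $G+e$ the ends of $e$ lie on a common face of $G$. A \emph{gate} of $G$ is a triangle that, in every minimum genus embedding, bounds a face and has its three vertices together on no other face.

Let $G$ and $H$ be disjoint connected graphs with gates $C=(c_0c_1c_2)$ and $D=(d_0d_1d_2)$. Their \emph{join} along $C$ and $D$ is obtained from $G\cup H$ by adding the six edges $c_id_j$ with $i\ne j$. The next lemma is essentially a special case of \cite[Theorem 3.2]{DP}, and we include its short proof.

\begin{lemma}\label{join}
The join $J$ has genus $\gamma(G)+\gamma(H)$. The faces of any minimum genus embedding of $J$ are the faces of minimum genus embeddings of $G$ and $H$, other than $C$ and $D$, together with six triangles that meet both $G$ and $H$. Every pair of minimum genus embeddings of $G$ and $H$ arises in this way.
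\end{lemma}

\begin{proof}
Given minimum genus embeddings of $G$ and $H$, remove the faces $C$ and $D$ and connect their boundaries by a cylinder carrying the six new edges. This embeds $J$ with genus $\gamma(G)+\gamma(H)$, which is minimum by additivity.

Now take any embedding of $J$ of this genus, and delete five of the new edges. The remaining one is a bridge. By additivity, what is left is cellular, and its rotation system restricts to minimum genus embeddings of $G$ and $H$. So the faces of $G\cup H$ are the faces of these two embeddings, except that one face of each is replaced by a single annulus. Only this annulus meets both $G$ and $H$, so it contains all six new edges. The two replaced faces therefore contain $V(C)$ and $V(D)$, and so they are $C$ and $D$. The new edges cut the annulus into six faces of total length 18, which must be triangles.
\end{proof}

It follows that the other gates of $G$ and $H$ are gates of $J$, and that $J$ is saturated if $G$ and $H$ are. The numbers of edges by which $G$ and $H$ are short of a triangulation add up. A clique of $J$ meeting both $G$ and $H$ has at most three vertices. Hence any list of saturated graphs, each with at least two gates, can be joined in a chain to give a non-complete saturated graph, provided that the list has at least two members.

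Two kinds of block will be used for padding. The first is any planar triangulation with at least four vertices. The second is the triangulation $T$ of the torus with vertex set $\mathbb Z_4\times\mathbb Z_4$ in which two vertices are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. Every embedding of $T$ in the torus is a triangulation by Euler's formula, and it has the same faces because every neighbourhood in $T$ is an induced cycle. So these blocks are saturated, have clique number at most 4, and all of their faces are gates.

\section{An edge-maximal graph on the double torus}

Take as the vertices of $K_8$ the non-zero vectors of $\mathbb F_3^2$. Put
\[a=(1,0),\qquad b=(0,1),\qquad c=(1,1),\qquad d=(1,-1),\]
and write $A,B,C,D$ for their negatives. The vertices $v$ and $-v$ are \emph{opposite}, and the edge between them is a \emph{diameter}. Let $Q$ be obtained from $K_8$ by deleting the four diameters.

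A \emph{line} is a triangle of $Q$ whose vertices sum to zero, and a \emph{square} is a 4-cycle of the form $(v,w,-v,-w)$. Each edge of $Q$ lies on exactly one line and exactly one square. If we direct the edge $vw$ from $v$ to $w$ when $\det(v,w)=1$, then the lines and squares become the directed cycles
\begin{gather}
(abC),\ (ABc),\ (aDB),\ (Adb),\ (acd),\ (ACD),\ (bDc),\ (BdC),\label{lines}\\
(abAB),\ (acAC),\ (aDAd),\ (bCBc),\ (bDBd),\ (cdCD).\notag
\end{gather}
The group $GL_2(\mathbb F_3)$ permutes the lines, the squares and the diameters. It is transitive on ordered pairs of adjacent vertices of $Q$.

The squares and the reversed lines are the faces of an orientable embedding of $Q$. Indeed, their corners at $a$ fit together in the single cyclic order $B,b,C,c,d,D$, and the other vertices follow by symmetry. As $8-24+14=-2$, the surface is $\Su_2$. Drawing $aA$, $bB$, $cC$ and $dD$ in the squares $(abAB)$, $(bCBc)$, $(cdCD)$ and $(aDAd)$ gives an embedding of $K_8$ in $\Su_2$. By Euler's formula $\gamma(K_8)=2$.

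The key point is that the lines determine this embedding of $Q$.

\begin{lemma}\label{forced}
In any embedding of $K_8$ in $\Su_2$ in which every line bounds a face, the faces of $Q$ are the eight lines and the six squares.
\end{lemma}

\begin{proof}
First, $Q$ is cellularly embedded. Otherwise, as $Q$ has 8 vertices and 24 edges, its rotation system defines a triangulation of the torus. Then just one face of $Q$ in $\Su_2$ is not a disk, and it is bounded by one or two triangles. No triangle of $Q$ contains opposite vertices, so this face contains all four diameters. This is impossible, as it has at most six vertices.

So $Q$ has six faces besides the lines, which we call \emph{open}. The diameters are drawn in open faces. Orient the surface, and direct each edge of $Q$ along the unique open face that contains it. Each line becomes a directed triangle. Call it \emph{positive} if it is directed as in \eqref{lines}, and \emph{negative} otherwise. We use the following rule repeatedly.

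\begin{quote}
(R) The three lines at a vertex are cyclically ordered, and an open face that arrives on one line leaves on the next.
\end{quote}

Thus no open face has two consecutive edges on one line. Also, one open corner at a vertex determines the cyclic order there. In particular, two open faces cannot pass between the same two lines in opposite orders.

\medskip\noindent\textbf{Claim 1.} \emph{Some open face of length $4$ contains opposite vertices.}

\smallskip
Suppose not. Then every diameter lies on a non-triangular face of $K_8$. By Euler's formula, the non-triangular faces of $K_8$ are either one 5-face or two 4-faces. These are cycles, so each contains at most two diameters. Hence there are two 4-faces, each with two diameters, and every diameter has a triangle on its other side.

Let $(v,-v,w,-w)$ be one of the 4-faces. With its two triangles it forms an open face $(v,x,-v,w,y,-w)$. By (R), neither $x$ nor $y$ lies on the line $\{-v,w,v-w\}$ or on the line $\{v,-w,w-v\}$. So $x,y\in\{\pm(v+w)\}$. Each of $\pm v,\pm w$ is therefore joined along this open face to one of $\pm(v+w)$.

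The diameter with ends $\pm(v+w)$ lies on the other 4-face. By the same reasoning, the third vertex $t$ of its triangle is not on that 4-face, so $t\in\{\pm v,\pm w\}$. Both edges from $t$ to $\pm(v+w)$ lie on the second open face, although one of them lies on the first. This proves Claim 1.

\medskip\noindent\textbf{Claim 2.} \emph{Every open face of length $4$ that contains opposite vertices is a square.}

\smallskip
Suppose not. By symmetry there is an open face $(abAy)$ with $y\ne B$, and (R) gives $y\in\{c,D\}$. The linear map that fixes $b$ and negates $a$, followed by a reversal of the orientation, exchanges these two cases. So let the face be $(abAc)$. Then $(abC)$ and $(Adb)$ are positive, while $(ABc)$ and $(acd)$ are negative. The linear map that exchanges $a$ with $A$ and $b$ with $c$ preserves this directed face and reverses the line $(bDc)$. So we may assume that $(bDc)$ is positive.

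Let $\lambda,\mu,\nu$ be the signs of the remaining lines $(aDB)$, $(ACD)$, $(BdC)$. Rule (R) now determines all corners at $a,b,A,c$. Cutting the other five open faces at $B,C,D,d$ gives twelve directed \emph{segments}. These are $dcbC$, $dbD$, $DcB$, and three from each row of the following table.
\[
\begin{array}{c|c|c}
 & + & - \\ \hline
\lambda & CaD,\ Bad,\ DB & CaB,\ Dad,\ BD\\
\mu & BAC,\ DAd,\ CD & BAD,\ CAd,\ DC\\
\nu & Bd,\ dC,\ CB & dB,\ Cd,\ BC
\end{array}
\]
No segment is closed. So at least three of the five faces consist of two segments, and if exactly three do, then the other two consist of three segments each. The closed walks that consist of two segments and obey (R) are listed below, with the signs that they require.
\begin{enumerate}
\item[(I)] $(dcbCA)$ with $\mu=-$; \ $(dcbC)$ with $\nu=-$; \ $(dCA)$ with $\mu=-$, $\nu=+$.
\item[(II)] $(dbDa)$ and $(DcB)$ with $\lambda=-$; \ $(DBA)$ and $(CaD)$ with $\lambda=+$, $\mu=-$.
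\item[(III)] $(Bad)$ with $\lambda=+$, $\nu=-$; \ $(CaB)$ with $\lambda=\nu=-$; \ $(CaBA)$ with $\lambda=-$, $\mu=+$; \ $(CBA)$ with $\mu=\nu=+$.
\end{enumerate}
Any two walks in (I) share an edge. Two walks in (II) with the same $\lambda$ pass through $D$ between the same lines in opposite orders. In (III), the signs for $(Bad)$ exclude the other three walks, and any two of those share an edge. Hence exactly one walk from each group is a face.

If $\nu=+$, then (I) requires $\mu=-$ and (III) requires $\mu=+$. So $\nu=-$, and the face from (I) contains the segment $dcbC$ but not the vertex $B$. The diameter $bB$ must therefore be drawn in the face that contains $dbD$. This face contains $B$, so it is not $(dbDa)$. It thus has three segments, the last from $B$ to $d$. As $\nu=-$, that segment is $Bad$, and so $\lambda=+$. But now the face from (III) is $(Bad)$, which uses the same segment. This proves Claim 2.

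\medskip
By the two claims and symmetry, we may assume that $(cdCD)$ is an open face. Then the last four lines in \eqref{lines} are positive, and (R) determines all corners at $c,d,C,D$. Cutting the other five open faces at $a,b,A,B$ again gives twelve segments, three for each remaining line.
\[
\begin{array}{c|c|c}
 & + & - \\ \hline
(abC) & ab,\ ACa,\ bCB & ba,\ ACb,\ aCB\\
(ABc) & AB,\ acA,\ Bcb & BA,\ acB,\ Acb\\
(aDB) & Ba,\ bDB,\ aDA & aB,\ bDa,\ BDA\\
(Adb) & bA,\ Bdb,\ Ada & Ab,\ BdA,\ bda
\end{array}
\]
As before, at least three faces consist of two segments. By the table and Claim 2, such a face is of one of three kinds:
\begin{itemize}
\item $(acAC)$ or $(bCBc)$, which need the first two lines to be positive;
\item $(aDAd)$ or $(bDBd)$, which need the last two lines to be positive;
\item a triangle made of a one-edge segment from the positive column and a segment from the negative column.
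\end{itemize}

If all four lines are positive, then at least three of these four squares are faces. They determine the cyclic orders at $a,b,A,B$, so all open faces are squares, as required.

Suppose instead that one of the four lines is negative. The linear map with $c\mapsto d\mapsto C$ permutes them cyclically and preserves signs, so we may assume that $(abC)$ is negative. If $(aDB)$ or $(Adb)$ is also negative, then none of the four squares is a face and there are at most two triangles, which is too few. So both are positive.

The possible triangles are now $(Bac)$ and $(BaC)$, which share an edge, and $(bAC)$ and $(bAc)$, which also share an edge. By (R), the square $(aDAd)$ excludes $(Bac)$ at $a$ and $(bAC)$ at $A$. Similarly, $(bDBd)$ excludes $(BaC)$ at $B$ and $(bAc)$ at $b$. So exactly three faces have two segments, namely one square and the two triangles that it allows. In both cases $(ABc)$ is negative, and the other two faces have three segments each. The five faces are therefore
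\begin{align*}
&(bDBd),\ (Bac),\ (bAC),\ (baDAc),\ (BAdaC),\quad\text{or}\\
&(aDAd),\ (BaC),\ (bAc),\ (bacBd),\ (BACbD).
\end{align*}
In either case the two pentagons contain just one pair of opposite vertices, the same pair in both. The two square faces hold at most one diameter each. So at most three diameters can be drawn, a contradiction.
\end{proof}

Let $M$ be obtained from $K_8$ by adding, for each line, a new vertex adjacent to the three vertices of that line. We call the new vertices \emph{hubs}. The graph $M$ has 16 vertices and 52 edges and embeds in $\Su_2$. So it has genus 2 and is two edges short of a triangulation.

\begin{lemma}\label{M}
In every embedding of $M$ in $\Su_2$, two faces are squares and all other faces are triangles. The graph $M$ is saturated, and every triangle containing a hub is a gate.
\end{lemma}

\begin{proof}
Call an embedding \emph{tidy} if all faces at hubs are triangles. In a tidy embedding, deleting the hubs makes every line a face. So by Lemma \ref{forced} the remaining faces of $Q$ are the squares, four of which contain a diameter. Each square induces $K_4$. It therefore suffices to show that every embedding is tidy.

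Suppose that the face at a corner $xzy$ of a hub $z$ is not a triangle. Redraw the edge $xy$ alongside the path $xzy$, so that $(xzy)$ becomes a face. As $xy$ lies on only one line, this destroys no triangular face at a hub. Repeating this move eventually gives a tidy embedding.

Consider the last move, and let $xy$ be the edge moved. In the resulting tidy embedding, $x$ and $y$ lie together only on the two faces incident with $xy$, because they lie on only one line and one square. Deleting $xy$ merges these into a single face bounded by a cycle. So before the move, $xy$ must have divided this same face in the same way. The embedding was thus already tidy, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Join in a chain $\lfloor \frac g2\rfloor$ copies of $M$, one copy of $T$ if $g$ is odd, and any planar triangulation with at least four vertices. By Lemmas \ref{join} and \ref{M}, the result is non-complete and saturated, has genus $g$, and is $2\lfloor \frac g2\rfloor$ edges short of a triangulation. There are infinitely many choices for the planar triangulation.
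\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Replace the planar triangulation in this chain by a wheel whose rim has length at least $n+3$. Its triangles are gates. The resulting graph has genus $g$ and is at least $n$ edges short of a triangulation. By Lemmas \ref{join} and \ref{M}, each of its embeddings in $\Su_g$ has $2\lfloor \frac g2\rfloor$ faces of length 4 that induce $K_4$. No new edge can be drawn in these faces, so they remain faces of any embedded supergraph on the same vertex set.
\end{proof}

\section{Edge-maximal graphs with clique number 4}

The embedding of $Q$ in Section 3 is a branched double cover of a map derived from the tetrahedron. Here we use the dodecahedron instead.

Let $\Gamma$ be the graph of the dodecahedron, drawn on the sphere. Take the double cover of the sphere branched over the midpoints of its 30 edges. This surface has Euler characteristic $4-30$, so it is $\Su_{14}$. The involution that exchanges the sheets takes each vertex or face $x$ to its \emph{twin} $x'$.

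Over each edge of $\Gamma$ lies a cross whose ends, in cyclic order, have the form $v,w,v',w'$. Replace each cross by a 4-cycle $(vwv'w')$ drawn closely around it, and call this cycle a \emph{square}. We obtain a graph $R$ with 40 vertices and 120 edges. Its faces are the 30 squares and 24 \emph{pentagons}, with a twin pair of pentagons over each face of $\Gamma$. Squares and pentagons alternate around each vertex. As $\Gamma$ has girth 5, the graph $R$ is triangle-free, every pentagon is an induced cycle, and every 4-cycle of $R$ contains a pair of twins.

Add a hub in each pentagon, adjacent to its five vertices, to obtain a graph $N^-$. Let $N$ be obtained from $N^-$ by adding the 20 edges $vv'$. These can be drawn in distinct squares: direct a Hamilton cycle of $\Gamma$, and use for each vertex the square over its outgoing edge. So $N$ embeds in $\Su_{14}$ with ten 4-faces and all other faces triangles.

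A clique of $N$ without a hub lies over a vertex or an edge of $\Gamma$, and a clique with a hub has at most three vertices. So $N$ has clique number 4.

\begin{lemma}\label{N}
The graph $N$ has genus $14$ and is saturated. Every triangle containing a hub is a gate.
\end{lemma}

\begin{proof}
The graph $N^-$ has 64 vertices, 240 edges and exactly 120 triangles, each containing a hub. A cellular embedding of $N^-$ with $t\le 120$ triangular faces has at most $t+(480-3t)/4\le 150$ faces. As $64-240+150=-26$, its genus is at least 14. Moreover, in any embedding of $N$ in $\Su_{14}$, all 120 triangles are faces. So every pentagon is a face of $R$, and the other 30 faces of $R$, which we call \emph{open}, are 4-cycles. Squares induce $K_4$, so it suffices to show that every open face is a square.

In the original embedding, direct the edges of $R$ along the squares. Fix a vertex $v$. Label its out-neighbours $x_0,x_1,x_2$ and its pentagons $P_0,P_1,P_2$ so that $P_i$ contains the path $x_{i+1}'vx_i$, with indices modulo 3. Then $P_i'$ contains $x_{i+1}v'x_i'$. There are six paths of length 2 between $v$ and $v'$ in $R$, namely $vx_iv'$ and $v'x_i'v$. Each has its two edges on two pentagons, and these six pairs of pentagons are the consecutive pairs in the cyclic sequence
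\begin{equation}\label{hex}
P_0,\ P_1',\ P_2,\ P_0',\ P_1,\ P_2'.
\end{equation}

In the given embedding, redirect the edges along the open faces. Call a pentagon \emph{positive} if its edges keep their directions, and \emph{negative} if they are all reversed. A path of length 2 between $v$ and $v'$ is now directed if and only if its two pentagons have the same sign, and we then give it that sign.

An open face through $v$ and $v'$ consists of two such directed paths. If they have the same sign, then up to reversal the face is $(vx_iv'x_j')$. If $j=i+1$ it has two consecutive edges on $P_i$, and if $j=i-1$ it has two consecutive edges on $P_j'$. Both are impossible, so the face is a square. Conversely, the two halves of a square have the same sign.

Call an open corner \emph{changing} if it lies between pentagons of opposite signs. We have shown that an open face that is a square has no changing corners, while any other open face has exactly two, at a pair of twins. Call a vertex \emph{mixed} if its three pentagons do not all have the same sign. A mixed vertex has exactly two changing corners, and its twin is also mixed.

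Suppose that $v$ is mixed. The two open faces with changing corners at $v$ contain four distinct paths between $v$ and $v'$, two positive and two negative. So \eqref{hex} consists of three consecutive positive pentagons and three consecutive negative ones. Hence $P_i$ and $P_i'$ have opposite signs for every $i$.

Let $w$ be a neighbour of $v$ in $R$. Then $w$ and $w'$ lie on twin pentagons of opposite signs. If $w$ and $w'$ were not mixed, then no path of length 2 between them would be directed. No face of $R$ would then contain both, and the edge $ww'$ could not be drawn. So $w$ is mixed. By connectivity all 40 vertices are mixed, which gives 80 changing corners. But the open faces have at most 60. So no vertex is mixed, and every open face is a square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clique}]
Join in a chain $\lfloor\frac{g}{14}\rfloor$ copies of $N$, enough copies of $T$ to make the genus $g$, and any planar triangulation with at least four vertices. Now apply Lemmas \ref{join} and \ref{N}.
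\end{proof}

\section{Edge-maximal graphs with large faces}

Fix $\ell\ge4$, and let $P$ be the directed cycle $(0,1,\dots,\ell-1)$ on $\mathbb Z_\ell$. A \emph{chord} is a pair of non-consecutive vertices of $P$. There are $m=\ell(\ell-3)/2$ chords. For each chord $\{u,v\}$, add four new vertices $p,p',q,q'$ and the three directed cycles
\[(upvp'),\qquad (uqvq'),\qquad (pqp'q').\]
Call the resulting graph $H$. These $3m$ cycles and $P$ are the \emph{polygons}. They partition $E(H)$, and two adjacent vertices lie on only one common polygon.

We need a second partition of $E(H)$. The twelve edges belonging to a chord split into the directed hexagon $(upqvp'q')$ and the directed triangles $(uqp')$ and $(vq'p)$. Put $r=\ell-3$. At each $i\in\mathbb Z_\ell$, number the chords so that \emph{chord $s$} is $\{i,i-1-s\}$, for $1\le s\le r$. Let $W$ be the closed trail that goes once around $P$ and, on reaching each vertex $i$, first runs through the triangles at $i$ of chords $1,\dots,r$, in this order. The $m$ hexagons and $W$ are the \emph{walls}.

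A \emph{passage} at a vertex is a pair of consecutive edges of a wall meeting there. Each vertex outside $P$ has two passages. At $i\in\mathbb Z_\ell$, give the successive passages of $W$ the numbers $0,2,\dots,2r$, and give the passage of the hexagon of chord $s$ the number $2s-1$. Then the edges of chord $s$ enter $i$ in passages $2s-1$ and $2s$, and leave $i$ in passages $2s-2$ and $2s-1$.

A polygon that enters $i$ in passage $k$ leaves in passage $k-1$, modulo $2r+1$. At a vertex outside $P$, each polygon enters in one passage and leaves in the other. So the polygons and the reversed walls are the faces of an orientable embedding of $H$. It has $\ell+4m$ vertices, $\ell+12m$ edges and $4m+2$ faces, so its genus is $2m=\ell(\ell-3)$.

\begin{lemma}\label{wind}
A cellular embedding of $H$ in which every wall bounds a face has at most $3m+1$ other faces. If equality holds, then these faces are the polygons.
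\end{lemma}

\begin{proof}
Call the other faces \emph{open}. Direct each edge along its open face, choosing the orientation of the surface so that $W$ keeps its direction. Each hexagon is either kept or reversed. The passages at each vertex are cyclically ordered, and an open face that enters in one passage leaves in the next. At vertices outside $P$ this leaves no choice.

Cut the open faces into segments at the vertices of $P$. Each edge of $P$ is a segment. A chord whose hexagon is kept contributes the face $(pqp'q')$ and the segments
\[upv,\quad uqv,\quad vp'u,\quad vq'u.\]
A chord whose hexagon is reversed contributes the segments
\[uqpv,\quad vq'p'u,\quad uq'pu,\quad vqp'v.\]

Give a segment from $i$ to $j$ the weight in $\{0,\dots,\ell-1\}$ that is congruent to $j-i$ modulo $\ell$. The weight of an open face that meets $P$ is a multiple of $\ell$. Suppose that it is zero. Then the face consists of closed segments at one vertex, and each of them leaves and returns in the same passage of a hexagon. The passages that it uses would be closed under taking the next passage, without including those of $W$. This is impossible, so every open face meeting $P$ has weight at least $\ell$.

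If $\alpha$ hexagons are kept and $\beta$ are reversed, then the total weight is $\ell(1+2\alpha+\beta)$. So there are at most $1+3\alpha+\beta\le 3m+1$ open faces.

Suppose that equality holds. Then $\beta=0$, and every open face meeting $P$ has weight exactly $\ell$. Consider a face that enters $i\in\mathbb Z_\ell$ in passage $k\ge1$. It arrives on a segment of chord $s=\lceil k/2\rceil$, which has weight $s+1$. Its next segment has weight at most $\ell-1-s$, so it is an edge of $P$ or belongs to a chord $s'\ge s$.

If it is an edge of $P$, or if $s'>s$, then the face leaves in a passage numbered at least $2s\ge k$. If $s'=s$, then the face consists of these two segments alone. It cannot be $(upvq')$ or $(uqvp')$, since each of these contains two consecutive edges of the hexagon. So it is a polygon, and it leaves in passage $k-1$.

Thus the cyclic order on $\{0,\dots,2r\}$ never goes down by more than one. It has to get from $2r$ to $0$, so it takes $k$ to $k-1$ for every $k\ge1$. Hence the open faces are the polygons.
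\end{proof}

We now force the walls to behave like faces. Fill each wall $(x_1\dots x_n)$ with a triangulated \emph{cap}, as follows. Put $x_j^0=x_j$, with indices modulo $n$. For $1\le t\le 4\ell$, add a cycle $(x_1^t\dots x_n^t)$, called a \emph{ring}, together with the \emph{radial} edges $x_j^{t-1}x_j^t$ and the edges $x_{j+1}^{t-1}x_j^t$. Then add a hub adjacent to every vertex of the last ring.

Finally, for each chord, add the \emph{extra} edges $uv$, $qq'$ and $pp'$, drawn in the polygons $(upvp')$, $(uqvq')$ and $(pqp'q')$ respectively. This gives a graph $L_\ell$ with an embedding of genus $\ell(\ell-3)$ whose only non-triangular face is $P$. We call this embedding \emph{standard}. Every polygon induces a clique in $L_\ell$, and the neighbourhood of every vertex outside $H$ is an induced cycle.

\begin{lemma}\label{L}
The graph $L_\ell$ has genus $\ell(\ell-3)$ and is saturated. Every triangle containing a hub is a gate.
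\end{lemma}

\begin{proof}
Take any minimum genus embedding. Its genus is at most $\ell(\ell-3)$, so $\sum_F(|F|-3)\le \ell-3$. Hence fewer than $4\ell$ vertices lie on non-triangular faces, and in each cap we can select a ring all of whose vertices lie only on triangles. Their neighbourhoods are induced cycles, so the faces at these vertices are the standard ones.

Let $K$ be the subgraph formed by the selected rings, the parts of the caps between these rings and the hubs, and the radial paths from these rings to the walls. It is connected, and the standard embedding restricts to a cellular embedding of $K$.

Consider the facial walks of $K$ in the given embedding. At a selected ring, the edges towards the hub leave on one side and the radial edges towards the wall leave on the other. So the facial walks are of two kinds. The \emph{inner} walks stay on the hub side of a selected ring. They have the same total length as the standard inner triangles, so there are at most as many of them, with equality only if all are triangles.

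The \emph{outer} walks alternate between edges of selected rings and pairs of radial paths. Deleting everything on the hub side of each selected ring and contracting the radial paths gives a rotation system of $H$ in which every wall is a face. The outer walks correspond to its other faces. By Lemma \ref{wind} there are at most $3m+1$ of them.

The standard embedding attains both bounds. So the given embedding has genus $\ell(\ell-3)$, it restricts to a cellular embedding of $K$, and it also attains both bounds. The inner faces are then triangles, and they are standard because neighbourhoods are induced cycles. The outer faces correspond to the polygons, and each is bounded by a cycle.

Let $e$ be an edge outside $K$ that is not extra. It joins two radial paths that end at adjacent vertices $x$ and $y$ of $H$, and at least one of its ends lies on no inner face. So $e$ is drawn in an outer face whose polygon contains both $x$ and $y$. There is only one such polygon, so $e$ lies in the same face of $K$ as in the standard embedding. A given set of diagonals can divide a disk bounded by a cycle in only one way. Hence, once the extra edges are deleted, the faces are exactly the triangles of the caps and the polygons. All of these induce cliques in $L_\ell$, and the lemma follows.
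\end{proof}

\begin{proof}[Proof of Theorem \ref{faces}]
Join in a chain the graphs $L_{\ell_1},\dots,L_{\ell_k}$, enough copies of $T$ to make the genus $g$, and any planar triangulation with at least four vertices. By Lemmas \ref{join} and \ref{L} the result is Euler impure on $\Su_g$. The standard embeddings combine to give the required faces.
\end{proof}

\section{Further work}

We close with three problems suggested by these constructions.

\begin{enumerate}
\item What is the exact answer to Kainen's question on $\Su_g$? We expect that each handle can account for at most one missing edge.

\begin{conjecture}
Every non-complete edge-maximal graph on $\Su_g$ is at most $g$ edges short of a triangulation.
\end{conjecture}

This holds for $g\le 1$ by \cite{DP}, and Theorem \ref{main} shows that it would be tight for every even $g$. We have not been able to prove it even for the double torus.

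\item Is there an Euler impure graph on $\Su_3$ that is three edges short of a triangulation? A single such graph with a gate would improve Theorem \ref{main} from $g-1$ to $g$ for all odd $g\ge3$.

\item What is the least genus of a surface that carries an Euler impure graph with clique number 4? It is at most 14 by Theorem \ref{clique}, and at least 2 by \cite{DP}.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Coxeter}
H.~S.~M. Coxeter, \emph{Self-dual configurations and regular graphs}, Bull. Amer. Math. Soc. \textbf{56} (1950), 413--455.

\bibitem{CM}
H.~S.~M. Coxeter and W.~O.~J. Moser, \emph{Generators and relations for discrete groups}, fourth ed., Springer, 1980.

\bibitem{DP}
J. Davies and F. Pfender, \emph{Edge-maximal graphs on orientable and some non-orientable surfaces}, arXiv:1911.02666 (2019).

\bibitem{DT}
J. Davies and C. Thomassen, \emph{Locally Hamiltonian graphs and minimal size of maximal graphs on a surface}, Electron. J. Combin. \textbf{27} (2020), no.~2, P2.25.

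\bibitem{HKSW}
F. Harary, P.~C. Kainen, A.~J. Schwenk and A.~T. White, \emph{A maximal toroidal graph which is not a triangulation}, Math. Scand. \textbf{33} (1973), 108--112.

\bibitem{Kainen}
P.~C. Kainen, \emph{Some recent results in topological graph theory}, Graphs and Combinatorics, Springer, 1974, pp.~76--108.

\bibitem{MW}
C. McDiarmid and D.~R. Wood, \emph{Edge-maximal graphs on surfaces}, Canad. J. Math. \textbf{70} (2018), no.~4, 925--942.

\bibitem{MT}
B. Mohar and C. Thomassen, \emph{Graphs on surfaces}, Johns Hopkins University Press, 2001.

\bibitem{Sun}
T. Sun, \emph{Face distributions of embeddings of complete graphs}, arXiv:1708.02092 (2017).

\end{thebibliography}

\end{document}
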